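\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Eb}{\mathbf{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Arm}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Annealed transition density of simple random walk\\on critical planar percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We establish two-sided sub-Gaussian bounds for the annealed transition density of the random walk on critical site percolation on the triangular lattice. This confirms the shape exponent $d_w/(d_w-1)$ predicted in the physics literature, where $d_w$ is the Euclidean walk dimension. Far from the diagonal, we further show that the constants in the two exponents can be matched, and that their common value does not depend on the direction. The same exact asymptotics hold on the incipient infinite cluster. The key step is a shape theorem for annealed hitting times that is uniform in the spatial scale.\\
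\textbf{AMS 2020 MSC:} 60K37 (primary), 60F10, 60J35, 60K35, 82B43.
\end{abstract}

\section{Introduction}

In this article we determine the off-diagonal decay of the annealed heat kernel for the random walk on two-dimensional critical percolation, the planar case of de Gennes' `ant in the labyrinth' \cite{dG}. Our starting point is the work of Croydon, Shiraishi and Watanabe \cite{CSW} on the walk on a high-dimensional loop-erased random walk. They showed that averaging over the environment produces sub-Gaussian bounds governed by the Euclidean walk dimension, as had been conjectured for the planar uniform spanning tree in \cite[Remark 1.5]{BCK}. They also asked how widely this occurs among random graphs that do not homogenise. We prove that it occurs for planar critical percolation, and in a stronger form, with an exact constant in the exponent.

Let each site of the triangular lattice $\T$ be open with probability $1/2$, independently, and write $\Pb$ and $\Eb$ for the corresponding probability and expectation. Given the configuration, let $(X_t)_{t\geq0}$ jump at unit rate along each edge whose endpoints are both open. We write $P_x$ and $E_x$ for its quenched law and expectation, $p_t(x,y)=P_x(X_t=y)$ for its transition density, and $T_A$ for the hitting time of a set or point $A$. Let $\pi(r)=r^{-5/48+o(1)}$ be the probability that an open path joins the origin to distance $r$ \cite{LSW}.

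\DJ ankovi\'c, Markering, Miller and Yuan \cite{DMMY} recently proved that $X$ has a scaling limit when space is rescaled by $r$ and time by a deterministic factor $\tau(r)=r^{d_w+o(1)}$. Here $d_w=91/48+\beta$, and $\beta\in[3/4,4/3]$ is the resistance exponent, whose value is unknown. The function $\tau$ is regularly varying (Lemma \ref{rv}), so we may take it to be continuous on $(0,\infty)$ with $\tau(r)/r^2$ increasing. Our heat kernel estimates rest on the following result about hitting times.

\begin{thm}\label{thm:hit}
There exists $m\in(0,\infty)$ such that, for $r\in\mathbb{N}$ and $x\in\T$,
\[\Eb E_0\left(e^{-T_x/\tau(r)}\right)=\pi(r)^2\exp\left(-(m+o(1))\frac{|x|}{r}\right)\qquad\text{as }r\wedge\frac{|x|}{r}\rightarrow\infty.\]
\end{thm}

No relation is assumed between the rates at which $r$ and $|x|/r$ diverge, and $m$ does not depend on the direction of $x$.

We now come to the main result. For $t>0$ and $x\neq0$, define $r_*$ and $\Phi=\Phi(t,x)$ by
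\[\frac{\tau(r_*)}{r_*}=\frac{t}{|x|},\qquad \Phi=\frac{|x|}{r_*}=\frac{t}{\tau(r_*)}.\]
Thus $\Phi$ equals $(|x|^{d_w}/t)^{1/(d_w-1)}$, up to a slowly varying function of $t/|x|$ that is determined by $\tau$. We write $\Eb^{\mathrm{IIC}}$ for expectation under Kesten's incipient infinite cluster measure \cite{KesIIC}, the weak limit of $\Pb$ conditioned on the origin being joined to distance $k$, as $k\rightarrow\infty$.

\begin{thm}\label{mainres}
(a) There exist constants $c_1,c_2,c_3,c_4\in(0,\infty)$ such that, for all $x\in\T\backslash\{0\}$ and $t\geq|x|$,
\[c_1\frac{\pi(|x|)}{|x|^2}e^{-c_2\Phi(t,x)}\leq\Eb p_t(0,x)\leq c_3\frac{\pi(|x|)}{|x|^2}e^{-c_4\Phi(t,x)}.\]
(b) Let $\gamma=(d_w-1)(m/d_w)^{d_w/(d_w-1)}$. As $\Phi(t,x)\wedge(t/|x|)\rightarrow\infty$,
\[\Eb p_t(0,x)=\frac{\pi(|x|)}{|x|^2}e^{-(\gamma+o(1))\Phi(t,x)},\qquad \Eb^{\mathrm{IIC}}p_t(0,x)=\frac{1}{|x|^2}e^{-(\gamma+o(1))\Phi(t,x)}.\]
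\end{thm}

\begin{rem}
Part (b) covers the whole range $|x|\ll t\ll\tau(|x|)$ between ballistic and typical motion. For $t\geq\tau(|x|)$, the bounds of part (a) do not decay in $t$, because the clusters are finite. We do not compute $m$ or $\gamma$. The proofs use the results of the preprints \cite{DMMY,MY} in the form stated in Section \ref{sec:limit}, and this is the reason for working on the triangular lattice.
\end{rem}

To place Theorem \ref{mainres} in context, recall that the heat kernels of regular fractals such as the Sierpi\'nski gasket \cite{BP} are bounded on both sides by expressions of the form
\begin{equation}\label{sg}
c\,t^{-d_s/2}\exp\left(-c'\left(\frac{|x|^{d_w}}{t}\right)^{1/(d_w-1)}\right).
\end{equation}
Since $\Pb(0\leftrightarrow x)\asymp\pi(|x|)^2$, part (a) says that $\Eb(p_t(0,x)\mid0\leftrightarrow x)$ has this form for $t\leq\tau(|x|)$, with $d_s=91/(24d_w)$ and with regularly varying functions in place of powers. The shape of the averaged kernel on percolation clusters was debated in the physics literature \cite{HB}. There, the power $d_w/(d_w-1)$ of $|x|$ in \eqref{sg} was predicted for the average, and a different power for a typical environment \cite{BHR,HA}. Part (b) has no counterpart on the Sierpi\'nski gasket, where the corresponding ratio oscillates \cite{Kum}.

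Rigorous work on the planar critical model begins with Kesten's proof of subdiffusivity \cite{KesSub}. The closest earlier results are those of \cite{DMMY}, which include the exponents for return probabilities and mean exit times. We know of no earlier sharp off-diagonal estimate for the annealed kernel. Off-diagonal bounds are available for supercritical clusters \cite{Bar} and for the incipient infinite cluster on a tree \cite{BK}.

A cruder form of the phenomenon needs only independence, and so gives an answer to the question of \cite{CSW} in every dimension. The next statement includes critical bond percolation on $\mathbb{Z}^3$.

\begin{prop}\label{general}
Give the edges of $\mathbb{Z}^d$ i.i.d.\ jump rates in $[0,1]$, not almost-surely zero. Let $\mathbb{P}$ be the annealed law of the resulting walk from $0$, and set $X^*_t=\sup_{s\leq t}\|X_s\|_\infty$ and $\ell(t)=\max\{k\in\mathbb{Z}_+:\mathbb{P}(X_t^*\geq k)\geq t^{-d-2}\}$. Then, for all large $t$ and all integers $n\geq1$,
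\[\mathbb{P}\left(X^*_{2nt}\geq n\ell(t)\right)\geq t^{-(d+4)n},\qquad\mathbb{P}\left(X^*_{2nt}\geq(6d+15)n\ell(t)\right)\leq t^{-n}.\]
\end{prop}

If $\ell(t)=t^{1/d_w+o(1)}$, this gives the exponent of \eqref{sg} for the tail of the displacement, up to subpolynomial factors. However, it does not identify $\ell(t)$ with the typical displacement, and it loses a power of $t$ each time two pieces of trajectory are joined.

The main work behind Theorem \ref{thm:hit} lies in removing this loss. In \cite{CSW} the graph is a path, and the annealed kernel is an explicit mixture of one-dimensional kernels. For percolation there is no such formula. Moreover, hitting times are not monotone in the configuration, since opening a site can create either a shortcut or a trap. We deal with this in three steps.
\begin{itemize}
\item From a nearly optimal trajectory we cut out a block whose weight is increasing in the sites near its two ends.
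\item We join many copies of the block by paths of low resistance, using the Harris inequality.
\item We bound the delay at each junction by the square root of a resistance times a capacity, and show that the square root of the capacity has exponential moments of all orders.
\end{itemize}
The passage through Laplace transforms follows the theory of Lyapunov exponents for walks in random potentials \cite{Flu,Szn}, and the upper bound uses a skeleton decomposition of the kind found in \cite{CIV}.

Section \ref{sec2} collects the results that we quote and derives local estimates from them. Theorem \ref{thm:hit} is proved in Section \ref{sec3} and Theorem \ref{mainres} in Section \ref{sec4}. Section \ref{sec5} contains the short proof of Proposition \ref{general}.

\section{Preliminaries}\label{sec2}

After fixing notation, we state the scaling limit on which we rely. That result is qualitative, and the rest of the section turns it into the quantitative estimates needed later.

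\subsection{Subsets and constants}

We take $\T=\{a+be^{i\pi/3}:a,b\in\mathbb{Z}\}$ and $\|a+be^{i\pi/3}\|=|a|\vee|b|$, so that $\frac{\sqrt3}{2}\|x\|\leq|x|\leq\sqrt3\|x\|$. Let
\[B(z,s)=\{y\in\T:\|y-z\|\leq s\},\qquad D(z,s)=\{y\in\T:|y-z|<s\}.\]
Unless stated otherwise, diameters refer to $\|\cdot\|$. A cluster of a set is a connected component of the open sites in that set. Let $\Arm(y,s)$ be the event that an open path joins $y$ to a site at $\|\cdot\|$-distance at least $s$, and put
\[\pi(s)=\Pb(\Arm(0,s)),\qquad v(s)=s^2\pi(s).\]
We freely use the Harris inequality, the Russo--Seymour--Welsh (RSW) estimates and the quasi-multiplicativity of $\pi$, for which see \cite{Nol}. Constants $c,C\in(0,\infty)$ may change from line to line, and subscripts show their dependence on parameters. They never depend on a spatial scale or a direction. We write $\|\cdot\|_q$ for the $L^q(\Pb)$ norm.

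For $s\in\mathbb{N}$, the $s$-\emph{cell} with centre $z\in s\T$ is the set of $y$ such that both lattice coordinates of $y-z$ lie in $[-s/2,s/2)$. Cells are adjacent if their centres are at $\|\cdot\|$-distance $s$, so a lattice path visits a connected set of cells. Suppose each cell is declared bad with probability at most $p$, in a manner determined by the sites of $B(z,100s)$. Counting connected sets, and extracting an independent subfamily of the bad cells, gives
\begin{equation}\label{animals}
\Pb\left(\text{a given cell lies in a connected set of $k$ cells, at least $\eta k$ of them bad}\right)\leq\left(Cp^{c\eta}\right)^k.
\end{equation}

\subsection{Random walk and resistance}

Let $\Delta$ be the generator of $X$, with closed sites treated as isolated vertices. For $\lambda>0$, set
\[\cE(f)=\sum_{\{x,y\}}(f(x)-f(y))^2,\qquad\cE_\lambda(f)=\cE(f)+\lambda\sum_xf(x)^2,\qquad G_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt,\]
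where the first sum is over edges with both endpoints open. We call $u:\T\rightarrow[0,\infty)$ $\lambda$-superharmonic on a set if $(\lambda-\Delta)u\geq0$ there. The functions $G_\lambda(\cdot,y)$ and $x\mapsto E_xe^{-\lambda T_y}=G_\lambda(x,y)/G_\lambda(y,y)$ are $\lambda$-superharmonic everywhere.

For a finite connected set $S$ of open sites, let $R(S)$ be the largest effective resistance between two of its points, computed in the graph induced on $S$. By Rayleigh monotonicity and the triangle inequality, $R(S\cup S')\leq R(S)+R(S')$ whenever $S\cap S'\neq\emptyset$. The following Harnack inequality is a discrete version of Moser's logarithmic estimate \cite{Mos}.

\begin{lem}\label{harnack}
Let $f$ be finitely supported and equal to $1$ on $S$, and let $u$ be $\lambda$-superharmonic on the support of $f$. Then
\[\max_Su\leq\exp\left(\sqrt{R(S)\cE_\lambda(f)}\right)\min_Su.\]
\end{lem}
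\begin{proof}
By adding a small constant, we may assume $u>0$. Summation by parts gives
\[0\leq\sum_x\frac{f(x)^2}{u(x)}(\lambda-\Delta)u(x)=\cE_\lambda(f)-\sum_{\{x,y\}}u(x)u(y)\left(\frac{f(x)}{u(x)}-\frac{f(y)}{u(y)}\right)^2.\]
For an edge of $S$, the last summand is $(u(x)-u(y))^2/(u(x)u(y))\geq(\log u(x)-\log u(y))^2$. So the energy of $\log u$ on $S$ is at most $\cE_\lambda(f)$. The claim follows from the variational definition of resistance.
\end{proof}

\subsection{The scaling limit}\label{sec:limit}

Let $\Lambda_n$ be a rhombus of $n\times n$ sites. The following is contained in \cite[Theorems 1.1 and 1.5, Corollary 1.2]{DMMY}; its last assertion is obtained there from \cite{Cro}.

\begin{thm}\label{input}
There exist $\rho_n=n^{\beta+o(1)}$, with $\beta\in[3/4,4/3]$, and $w_n\asymp v(n)$ such that the following holds for each $j\geq1$. Take the open or closed cluster of $\Lambda_n$ with the $j$th largest Euclidean diameter. Equip it with its resistance metric divided by $\rho_n$, its counting measure divided by $w_n$ and its embedding divided by $n$. This converges in law to the $j$th largest gasket of a nested $\mathrm{CLE}_6$ in the unit rhombus, with its resistance metric and its fully supported gasket measure. The convergence is in the Gromov--Hausdorff--Prokhorov topology for compact spaces carrying a continuous map to the plane. For convergent starting points, the walk sped up by $w_n\rho_n$ converges to the diffusion on the limiting space.
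\end{thm}

The limiting metric and measure are determined locally by the loops, and their construction commutes with translations and rotations; see \cite[Section 1.3]{DMMY} and \cite{GPS,MY}. The full-plane loop ensemble is rotation invariant \cite{CN}. These facts are used only in Lemma \ref{iso}.

\begin{lem}\label{rv}
The sequences $\rho_n$ and $w_n$ are regularly varying, with indices $\beta$ and $91/48$.
\end{lem}
\begin{proof}
Fix $b>0$, and place the smaller of $\Lambda_n$ and $\Lambda_{\lfloor bn\rfloor}$ inside the larger. A cluster that lies in the smaller rhombus and avoids its boundary is a cluster of both. Weight such clusters by a continuous cut-off of their rescaled image, which vanishes on sets that are small or close to the boundary. By Theorem \ref{input}, the weighted intensity measure of their resistance diameters converges to a finite non-zero measure on $(0,\infty)$, both after division by $\rho_n$ and after division by $\rho_{\lfloor bn\rfloor}$. (We may sum over $j$ because, by RSW, the number of macroscopic clusters has exponential tails.) By convergence of types, $\rho_{\lfloor bn\rfloor}/\rho_n$ has a limit in $(0,\infty)$. The same argument applies to masses and $w_n$. Regular variation follows \cite[Section 1.9]{BGT}, and the indices are given by the growth exponents.
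\end{proof}

The function $\tau$ of the introduction satisfies $\tau(n)\sim w_n\rho_n$. We set $\rho(s)=\tau(s)/v(s)$, so that $\rho(n)\asymp\rho_n$. Potter's bounds give, for $1\leq s\leq r$,
\begin{equation}\label{potter}
\frac{\pi(s)}{\pi(r)}\leq C\left(\frac rs\right)^{1/8},\qquad c\leq\frac{\rho(r)}{\rho(s)}\leq C\left(\frac rs\right)^{3/2},\qquad\frac{\tau(r)}{\tau(s)}\leq C\left(\frac rs\right)^4.
\end{equation}
From now until the end of Section \ref{sec4}, $r\geq20$ is an integer and $\lambda=1/\tau(r)$.

\subsection{Volume estimates}

For $|x|\geq100r$, let
\[V=\sum_{y\in B(0,r)}\one_{\Arm(y,r)},\qquad N=\sum_{y\in B(0,r)}\one_{\Arm(y,r)\cap\Arm(y+x,r)}.\]
Moment bounds for $V$ of the following type go back to \cite{KesIIC,Ngu}.

\begin{lem}\label{volume}
For $q\in\mathbb{N}$, we have $\|V\|_q\leq Cq\,v(r)$ and $\|N\|_q\leq Cq\,r^2\pi(r)^2$. In particular, $V/v(r)$ has uniformly exponential tails.
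\end{lem}
\begin{proof}
Take distinct $y_1,\dots,y_j\in B(0,r)$ with $j\geq2$, and let $d_i$ be the $\|\cdot\|$-distance from $y_i$ to the nearest of the others. The events $\Arm(y_i,\lfloor(d_i-1)/2\rfloor)$ are independent, so by \eqref{potter},
\[\Pb\Big(\bigcap_i\Arm(y_i,r)\Big)\leq(C\pi(r))^j\prod_i(2r/d_i)^{1/8}.\]
For $N$, this probability is squared. Join each point to its nearest neighbour, breaking ties by a fixed order on pairs. This produces one of at most $j^j$ forests, with each edge used at most twice. Summing over the points leaf by leaf bounds the $j$th factorial moments of $V$ and $N$ by $(Cj\,v(r))^j$ and $(Cj\,r^2\pi(r)^2)^j$. Since $r^2\pi(r)^2\geq c$, and a set of size $q$ has at most $\binom qjj^{q-j}$ partitions into $j$ parts, the result follows.
\end{proof}

The next lemma supplies the prefactor $\pi(r)^2$ in all of our upper bounds. To treat the two measures of Theorem \ref{mainres} together, we write $\Eb^*=\pi(|x|)\Eb^{\mathrm{IIC}}$.

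\begin{lem}\label{average}
Let $|x|\geq100r$. Let $f\geq0$ be a bounded function of the configuration that vanishes off $\Arm(0,r)\cap\Arm(x,r)$, and let $f_y$ be the same function computed with the origin moved to $y$. If $f_y\leq\Theta$ for all $y\in B(0,r)$, then, for every $\varepsilon>0$,
\[\Eb f\leq C_\varepsilon\pi(r)^2\|\Theta\|_{1+\varepsilon}.\]
If also $f$ is continuous and $\Theta$ is determined by $B(0,b|x|)$ for some $b\geq2$, then the same bound holds for $\Eb^*f$, with a constant $C_{\varepsilon,b}$.
\end{lem}
\begin{proof}
Translation invariance gives $\#B(0,r)\,\Eb f\leq\Eb(N\Theta)$, and we apply H\"older's inequality and Lemma \ref{volume}. For the second claim, $\Arm(y,k)$ requires an open path outside $B(0,b|x|)$ from the boundary of that box to distance $k-r$. This event is independent of $N\Theta$, and has probability at most $C_b\pi(k)/\pi(|x|)$ for large $k$. Hence $\#B(0,r)\,\Eb(f\mid\Arm(0,k))\leq C_b\pi(|x|)^{-1}\Eb(N\Theta)$. Let $k\rightarrow\infty$.
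\end{proof}

Since the jump rates are bounded, both $p_t(0,x)$ and $E_0e^{-\lambda T_x}$ are continuous functions of the configuration.

\subsection{Local estimates}

\begin{dfn}\label{good}
Let $s\geq20$ be an integer. A \emph{piece} of $B(z,s)$ is a cluster of this box with diameter at least $s/10$. The box is \emph{$M$-good} if:
\begin{enumerate}
\item[(i)] each piece $S$ satisfies $R(S)\leq M\rho(s)$ and $\#S\geq v(s)/M$;
\item[(ii)] some $\psi:\T\rightarrow[0,1]$, equal to $1$ on $B(z,s)$ and to $0$ off $B(z,2s)$, has $\cE(\psi)\leq M/\rho(s)$;
\item[(iii)] the event $\Arm(y,s/20)$ holds for at most $Mv(s)$ sites $y\in B(z,2s)$.
\end{enumerate}
\end{dfn}

Goodness is determined by $B(z,3s)$, and an $M$-good box has at most $M^2$ pieces.

\begin{lem}\label{goodlem}
(a) As $M\rightarrow\infty$, $\Pb(B(z,s)\text{ is }M\text{-good})\rightarrow1$, uniformly in $s$.\\
(b) Let $S$ be a piece of an $M$-good box $B(z,s)$, and let $\lambda'\leq1/\tau(s)$. If $u$ is $\lambda'$-superharmonic on $B(z,2s)$, then $\max_Su\leq C_Mv(s)^{-1}\sum_Su$. Moreover,
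\[E_y\exp\left(-T_{B(z,2s)^c}/\tau(s)\right)\leq1-c_M,\qquad y\in S.\]
\end{lem}
\begin{proof}
(a) The number of pieces is tight, so (i) follows from Theorem \ref{input}. Condition (iii) follows from Markov's inequality.

For (ii), we use a covering argument in the spirit of \cite{Kig}. We may define $\psi$ separately on each cluster of $B(z,3s)$, and only clusters meeting both $B(z,s)$ and $B(z,2s)^c$ need any energy. Their number is tight. By Theorem \ref{input}, there are $\eta>0$ and $n<\infty$ such that, with high probability, each of them has two properties. Its points in $B(z,s)$ are at resistance at least $\eta\rho(s)$ from its points off $B(z,2s)$. Also, each of these two sets has an $(\eta\rho(s)/16)$-net of at most $n$ points in the resistance metric.

For $a$ in the inner net and $b$ in the outer net, let $\psi_{ab}$ be the voltage equal to $1$ at $a$ and $0$ at $b$. Its energy is at most $1/(\eta\rho(s))$, so it varies by at most $1/4$ over resistance distance $\eta\rho(s)/16$. Hence $g=\max_a\min_b\psi_{ab}$ is at least $3/4$ on the inner set, at most $1/4$ on the outer set, and has energy at most $n^2/(\eta\rho(s))$. Take $\psi=(0\vee(2g-1/2))\wedge1$.

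(b) Let $f$ equal $\psi$ on the cluster of $\T$ containing $S$, and $0$ elsewhere. By (ii) and (iii), $\cE_{\lambda'}(f)\leq2M/\rho(s)$. Lemma \ref{harnack} gives $\max_Su\leq C_M\min_Su$, and the first claim follows from (i).

Now take $\lambda'=1/\tau(s)$, and let $G'$ be the $\lambda'$-resolvent of the walk killed on leaving $B(z,2s)$. The function $u=\lambda'G'1$ is one minus the Laplace transform in the statement. By Cauchy--Schwarz, $(\#S)^2\leq\cE_{\lambda'}(f)\sum_SG'\one_S$. Therefore $\max_Su\geq\lambda'\#S/\cE_{\lambda'}(f)\geq1/(2M^2)$, and so $\min_Su\geq c_M$.
\end{proof}

Call the $s$-cell with centre $z$ \emph{good} if $B(z,s)$ is $M_0$-good. We fix $M_0$ so large that the right-hand side of \eqref{animals} is at most $e^{-k}$ for $\eta=1/2$, and that all cells are good when $20\leq s<40$.

\begin{lem}\label{crude}
Let $s\geq20$, and let $T^{(k)}$ be the first time that $X$ has visited $k$ distinct $s$-cells. Then
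\[\Eb\max_{y\in B(0,3s)}E_y\exp\left(-T^{(k)}/\tau(s)\right)\leq Ce^{-ck}.\]
\end{lem}
\begin{proof}
We may assume $k\geq100$. Outside an event of probability $Ce^{-k}$, at least half of the first $k$ cells visited by any path from $B(0,3s)$ are good. If $T^{(k)}<\infty$, the cluster of the walk has diameter at least $s$, so each of its sites in the cell with centre $z$ belongs to a piece of $B(z,s)$.

Define stages successively: wait until the walk is in a good cell, with centre $z$ say, and run it until it leaves $B(z,2s)$. A stage visits at most $49$ cells, so at least $k/100-1$ stages are completed by time $T^{(k)}$. By Lemma \ref{goodlem}(b) and the strong Markov property, each contributes a factor of at most $1-c$.
\end{proof}

We will observe the walk on scale $r$ through
\[\sigma_0=0,\qquad\sigma_{k+1}=\inf\{t\geq\sigma_k:\|X_t-X_{\sigma_k}\|\geq r\},\qquad Y_k=X_{\sigma_k}.\]
The next two lemmas apply to every box, whether or not it is good.

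\begin{lem}\label{local}
For $z\in\T$, there are a random variable $\Xi(z)\geq1$ and a random set $\mathcal{R}(z)\subseteq B(z,2r)$, both determined by $B(z,10r)$, such that $\|\Xi(z)\|_q\leq C_q$ for all $q$ and:
\begin{enumerate}
\item[(a)] $E_y((\tau(r)/\sigma_1)^2)\leq\Xi(z)$ for all $y\in B(z,3r)$;
\item[(b)] an open path from $B(z,r)$ cannot leave $B(z,2r)$ without first meeting $\mathcal{R}(z)$;
\item[(c)] if $u$ is $\lambda$-superharmonic on $\T$, then $u\leq\Xi(z)v(r)^{-1}\sum_{B(z,4r)}u$ on $\mathcal{R}(z)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s_j=\lfloor2^{-j}r\rfloor$ for $0\leq j\leq J$, where $s_J\in[20,40)$. By \eqref{potter},
\[E_y\left((\tau(r)/\sigma_1)^2\right)\leq1+C\sum_{j<J}2^{8j}P_y\left(\sigma_1\leq\tau(s_j)\right)+\tau(r)^2E_y\left(\sigma_1^{-2};\sigma_1\leq\tau(40)\right).\]
The last term is uniformly bounded, because $\sigma_1$ dominates a sum of $r$ independent exponential variables of rate $6$. By time $\sigma_1$, the walk has visited at least $2^{j-1}$ cells of scale $s_j$. So Lemma \ref{crude} gives $\Eb\max_{y\in B(z,3r)}P_y(\sigma_1\leq\tau(s_j))\leq C4^je^{-c2^j}$. Hence the maximum of the left-hand side over $y\in B(z,3r)$ has bounded moments of all orders.

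Let $s$ be the largest $s_j$ such that every lattice path in $B(z,2r)$ from $B(z,r)$ to $\{y:\|y-z\|=2r\}$ meets a good $s_j$-cell. This holds for $j=J$, and $\Pb(s<s_j)\leq C4^je^{-c2^j}$ by \eqref{animals}. Let $\mathcal{R}(z)$ consist of the sites of $B(z,2r)$ that lie in a good $s$-cell and in a piece of its box. Then (b) holds. By Lemma \ref{goodlem}(b), so does (c), with $Cv(r)/v(s)$ in place of $\Xi(z)$, and this variable also has bounded moments. Take $\Xi(z)$ to be the maximum of $1$ and the two variables.
\end{proof}

By (a) and Markov's inequality,
\begin{equation}\label{slow}
1-E_ye^{-\lambda\sigma_1}\geq c/\Xi(z),\qquad y\in B(z,3r).
\end{equation}
Summing a geometric series, we obtain, for every stopping time $\sigma$ and on $\{\sigma<\infty\}$,
\begin{equation}\label{visits}
E_y\Big(\sum_{k:\sigma_k\geq\sigma}e^{-\lambda(\sigma_k-\sigma)}\one_{\{Y_k\in B(z,3r)\}}\,\Big|\,\mathcal{F}_\sigma\Big)\leq C\Xi(z).
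\end{equation}

Finally, let $\psi_z$ have least energy among functions equal to $1$ on $B(z,100r)$ and $0$ off $B(z,200r)$, and define
\[\kappa(z)=\rho(r)\cE(\psi_z)+v(r)^{-1}\#\{y\in B(z,200r):\Arm(y,r/2)\text{ holds}\}.\]
This variable is determined by $B(z,201r)$. Let $S\subseteq B(z,100r)$ be a connected open set of diameter at least $r$ with $R(S)\leq M\rho(r)$, and let $u$ be $\lambda$-superharmonic on $\T$. Lemma \ref{harnack}, applied to the restriction of $\psi_z$ to the cluster containing $S$, gives
\begin{equation}\label{junction}
\min_Su\geq e^{-\sqrt{M\kappa(z)}}\max_Su.
\end{equation}

\begin{lem}\label{kappa}
For every $b>0$, $\Eb\exp(b\sqrt{\kappa(z)})\leq C_b$.
\end{lem}
\begin{proof}
The second term of $\kappa(z)$ has exponential tails by Lemma \ref{volume}. It therefore suffices to show that, for integers $j\geq10$,
\[\Pb\left(\rho(r)\cE(\psi_z)>Cj^{3/2}\right)\leq Cj^2e^{-j}.\]
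If $j>r/20$, this follows from \eqref{potter}, since a linear cut-off has bounded energy. Otherwise, use cells of scale $s=\lfloor r/j\rfloor$. For a cell $Q$, let $n(Q)$ be the least number of good cells on a path of cells from $Q$ to a cell meeting $B(z,100r)$, endpoints included. By \eqref{animals}, outside an event of probability $Cj^2e^{-j}$, all cells with $n(Q)<j/2$ lie in $B(z,110r)$.

For $2\leq k<j/2$, let $A_k$ be the union of the cells with $n(Q)<k$, and let $\Gamma_k$ be the set of good cells with $n(Q)=k$. Let $f_k$ be the maximum of $\one_{A_k}$ and the functions $\psi$ of Definition \ref{good}(ii) belonging to the cells of $\Gamma_k$. Then $f_k$ is $1$ on $B(z,100r)$ and $0$ off $B(z,200r)$. Every edge leaving $A_k$ enters a cell of $\Gamma_k$, where $f_k=1$, and so $\cE(f_k)\leq M_0\#\Gamma_k/\rho(s)$. The sets $\Gamma_k$ are disjoint, and only boundedly many of the $f_k$ vary along any one edge. The average of the $f_k$ therefore has energy at most $Cj^{-2}\sum_k\cE(f_k)\leq C/\rho(s)$. By \eqref{potter}, this is at most $Cj^{3/2}/\rho(r)$.
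\end{proof}

\section{Hitting time estimates}\label{sec3}

This section proves Theorem \ref{thm:hit}, together with its analogue for $\Eb^*$. We begin by defining $m$. Fix a radial Lipschitz function $\varphi:\mathbb{R}^2\rightarrow[0,1]$, equal to $1$ up to radius $20$ and to $0$ beyond radius $21$. Let $\zeta$ be an independent exponential time of rate $\lambda$. For $\xi\in\mathbb{R}^2$ with $|\xi|\geq50$, set
\[a_r(\xi)=w_r^{-1}\Eb\sum_y\varphi(y/r)E_y\varphi(X_\zeta/r-\xi).\]
Only sites $y$ for which $\Arm(y,r)$ holds contribute to this sum.

\begin{lem}\label{iso}
As $r\rightarrow\infty$, $a_r(\xi)$ converges locally uniformly to a limit of the form $a(|\xi|)$.
\end{lem}
\begin{proof}
Clusters of Euclidean diameter greater than $br$ contribute at most $C\pi(br/4)/\pi(r)$, which tends to $0$ as $b\rightarrow\infty$, uniformly in $r$. Remove them with a continuous cut-off in the Euclidean diameter. Those that remain are clusters of a rhombus of side $Cbr$, and stay away from its boundary. By Theorem \ref{input}, Lemma \ref{rv} and the symmetry between open and closed sites, the expected contribution of the $j$th largest cluster converges. The sum over $j$ converges uniformly in $r$, by Lemma \ref{volume} and the tightness of the number of macroscopic clusters. The limit involves only gaskets away from the boundary, which are distributed as in the full plane, and so it is invariant under rotations of $\xi$. The functions $a_r$ are uniformly Lipschitz, which makes the convergence locally uniform.
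\end{proof}

Define
\[m=\liminf_{K\rightarrow\infty}\frac{-\log a(K)}{K},\qquad H_r(L)=\max_{y\in B(0,3r)}E_y\exp\left(-\lambda T_{D(0,Lr)^c}\right).\]
Lemma \ref{crude} shows that
\begin{equation}\label{Hcrude}
\Eb H_r(L)\leq Ce^{-cL},
\end{equation}
while H\"older's inequality and Lemma \ref{volume} give
\begin{equation}\label{atoh}
a_r(\xi)\leq C_\varepsilon\Big(\Eb\max_{y\in D(0,21r)}E_y\exp\left(-\lambda T_{D(r\xi,21r)}\right)\Big)^{1-\varepsilon}.
\end{equation}
Together, these imply that $m>0$. We will see below that $m<\infty$.

\subsection{Upper bound}

\begin{prop}\label{upper}
For every $m'\in(0,m)$, there exist $C_{m'},r_0<\infty$ such that $\Eb H_r(L)\leq C_{m'}e^{-m'L}$ for all $r\geq r_0$ and $L>0$.
\end{prop}
\begin{proof}
Fix $m''\in(m',m)$. We first show that, for every large $K$ and all $r\geq r_0(K)$,
\begin{equation}\label{seed}
\Eb H_r(K)\leq e^{-m''K}.
\end{equation}
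Cover the outer boundary of $D(0,Kr)$ by $CK$ boxes $B(z,r)$ centred on it, and cover $B(0,3r)$ by nine boxes $B(z',r)$ centred in it. The function $u(y)=P_y(X_\zeta\in B(z,2r))$ is $\lambda$-superharmonic, and \eqref{slow} gives $E_ye^{-\lambda T_{B(z,r)}}\leq C\Xi(z)u(y)$. Stopping the walk on $\mathcal{R}(z')$ and using Lemma \ref{local}(c), we find
\[\max_{y\in B(z',r)}E_ye^{-\lambda T_{B(z,r)}}\leq C\Xi(z)\Xi(z')v(r)^{-1}\sum_{B(z',4r)}u.\]
The left-hand side is at most $1$, so we may raise the right-hand side to the power $1-\varepsilon$. By H\"older's inequality, the mean of the left-hand side is then at most $C_\varepsilon a_r(z/r)^{1-\varepsilon}$. Now \eqref{seed} follows from Lemma \ref{iso} and the definition of $m$.

To pass to general $L$, let $T=T_{D(0,Lr)^c}$, and consider a trajectory from $B(0,3r)$ with $T<\infty$. Let $k_*$ be the last index with $\sigma_{k_*}\leq T$. Starting from $k_0=0$, let $z_i$ be the centre of the $r$-cell containing $Y_{k_i}$, and set
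\[k_{i+1}=1+\max\left\{k\leq k_*:Y_k\in D(z_i,(K+10)r)\right\}.\]
Stop at the first $n$ with $k_{n+1}>k_*$. The points $z_i$ are at least $Kr$ apart, and $|z_{i+1}-z_i|\leq(K+13)r$. Since $|Y_{k_*}|\geq(L-2)r$, we have $n\geq n_L:=(L-9)/(K+13)-1$.

For $i<n$, during $[\sigma_{k_i},\sigma_{k_{i+1}}]$ the walk travels from the cell of $z_i$ to $D(z_i,Kr)^c$ through
\[U_i=D(z_i,Kr)\Big\backslash\bigcup_{j<i}D(z_j,(K+5)r).\]
For a fixed sequence $z_0,\dots,z_{n-1}$, let $W_i$ be the maximum, over $y$ in the cell of $z_i$, of
\[E_y\left(e^{-\lambda T_{U_i^c}};\:X_{T_{U_i^c}}\notin D(z_i,Kr)\right).\]
The sets $U_i$ are at least $5r$ apart, so the $W_i$ are independent. Each is bounded by a translate of $H_r(K)$.

Sum over the possible values of $k_0,\dots,k_{n-1}$, alternating \eqref{visits} with the strong Markov property at $\sigma_{k_i}$. This shows that trajectories producing the given sequence contribute at most $\prod_{i<n}C\Xi(z_i)W_i$ to $H_r(L)$. For large $K$ the variables $\Xi(z_i)$ are independent. As $W_i\leq1$, H\"older's inequality and \eqref{seed} bound the mean of the product by $(C_\varepsilon e^{-(1-\varepsilon)m''K})^n$. There are at most $(CK^2)^n$ sequences, and so
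\[\Eb H_r(L)\leq\sum_{n\geq n_L\vee0}\left(C_\varepsilon K^2e^{-(1-\varepsilon)m''K}\right)^n.\]
Choose $\varepsilon$ with $(1-\varepsilon)m''>m'$, and then $K$ large.
\end{proof}

\subsection{Joining blocks}

For an integer $s\geq20$, let $\mathsf{O}(z,s)$ be the event that some connected open set $S\subseteq B(z,2s)$ with $R(S)\leq M_1\rho(s)$ contains a circuit in $B(z,2s)\backslash B(z,s)$ surrounding $z$. We call such a set a \emph{hub}. The event is increasing, and by RSW and Lemma \ref{goodlem}(a) we can fix $M_1$ so that $\Pb(\mathsf{O}(z,s))\geq c$.

If $s<\|z-z'\|\leq2s$, then hubs at $z$ and $z'$ share a site. Indeed, their circuits surround a common point, and neither can surround the other. Any two sites $z,z'$ with $\|z-z'\|\geq10s$ are the ends of a sequence of at most $C|z-z'|/s$ sites that have this spacing and lie within distance $1$ of the segment $[z,z']$. We call this an \emph{$s$-chain}.

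An \emph{$M$-link} at $z$ is a connected open set $S\subseteq B(z,100r)$ with $R(S)\leq M\rho(r)$ that meets both $B(z,r)$ and $B(z,2r)^c$. It meets every hub of scale $r$ at $z$. Let $\mathcal{L}_M(z)$ be the union of all $M$-links at $z$.

\begin{dfn}\label{block}
Let $e$ be a unit vector, let $h\in\T$ satisfy $h\cdot e\geq100r$, and let $K,M\geq1$. An \emph{$(e,h,K,M)$-block} is a function $W$ of the configuration, with values in $[0,1]$, such that:
\begin{enumerate}
\item[(i)] $W$ is determined by the sites $y\in D(0,K^2r)$ with $-10r\leq y\cdot e\leq h\cdot e+10r$;
\item[(ii)] $W$ is increasing in every site outside its \emph{core} $\{y\in D(0,K^2r):20r\leq y\cdot e\leq h\cdot e-20r\}$;
\item[(iii)] $W\leq\max_{y\in\mathcal{L}_M(0)}E_y\exp(-\lambda T_{\mathcal{L}_M(h)})$, where an empty maximum is $0$.
\end{enumerate}
\end{dfn}

The point of the next lemma is that the cost of a junction depends on neither $r$ nor $K$.

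\begin{lem}\label{glue}
Let $L=|x|/r\geq100$ and $e=x/|x|$. Let $W$ be an $(e,h,K,M)$-block, and let $n\geq0$ satisfy $nh\cdot e\leq|x|-100r$. Then, for every $\eta\in(0,1]$,
\[\Eb E_0e^{-\lambda T_x}\geq\pi(r)^2(\Eb W)^{(1+\eta)n}\exp\left(-C_{M,\eta}n-C_\eta\frac{|x-nh|}{r}\right).\]
No block is needed when $n=0$. If $n|h|+K^2r\leq3|x|$, the same holds for $\Eb^*$, with an extra factor $cL^{-C}$ on the right-hand side.
\end{lem}
\begin{proof}
We first deal with the endpoints. For $y\in B(0,r)$, let $\mathsf{F}_y$ be the increasing event that $y$ belongs to an $M_2$-link at $0$ contained in $B(0,3r)$. This holds if $\Arm(y,4r)$ does and $B(0,3r)$ is $cM_2$-good. So, by Lemmas \ref{volume} and \ref{goodlem}(a) and Cauchy--Schwarz, we can fix $M_2$ with $\sum_y\Pb(\mathsf{F}_y)\geq cv(r)$. Let $N'$ count the $y\in B(0,r)$ for which both $\mathsf{F}_y$ and its translate by $x$ hold. Then
\[N'\leq N,\qquad\Eb N'=\sum_y\Pb(\mathsf{F}_y)^2\geq cr^2\pi(r)^2.\]

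Set $z_j=jh$ for $0\leq j\leq n$, and continue with an $r$-chain $z_n,\dots,z_{n+n'}=x$, where $n'\leq C|x-nh|/r$. Let $W_j$ be the translate of $W$ by $z_j$, and define
\[F=N'\prod_{j=0}^{n+n'}\one_{\mathsf{O}(z_j,r)}\prod_{j=0}^{n-1}W_j.\]
No factor other than $W_j$ depends on the core of $W_j$. After integrating out the cores, we are left with a product of increasing functions. The Harris inequality gives
\begin{equation}\label{EF}
\Eb F\geq r^2\pi(r)^2c^{n+n'}(\Eb W)^n.
\end{equation}

Suppose $F>0$, let $y$ be counted by $N'$, and put $u(w)=E_we^{-\lambda T_{y+x}}$. Let $S_j$ be a hub at $z_j$. If $n\geq1$ and $j\leq n$, add $\mathcal{L}_M(z_j)$ to $S_j$. Also add the $M_2$-links containing $y$ and $y+x$ to the first and last of these sets. Each $S_j$ is connected. We have $R(S_j)\leq CM\rho(r)$ for the sets containing $\mathcal{L}_M(z_j)$, and $R(S_j)\leq C\rho(r)$ for the others.

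For $j<n$, optional stopping and Definition \ref{block}(iii) give $\max_{S_j}u\geq W_j\min_{S_{j+1}}u$. For $j\geq n$, the sets $S_j$ and $S_{j+1}$ intersect, so the same holds with $1$ in place of $W_j$. Combining these inequalities with \eqref{junction} and $u(y+x)=1$, we obtain
\[u(y)\geq e^{-\Sigma}\prod_{j<n}W_j,\qquad\Sigma=C\sqrt M\,\one_{\{n\geq1\}}\sum_{j\leq n}\sqrt{\kappa(z_j)}+C\sum_{j\geq n}\sqrt{\kappa(z_j)}.\]
Now sum over $y$. Translation invariance and H\"older's inequality yield
\begin{equation}\label{revholder}
\#B(0,r)\,\Eb E_0e^{-\lambda T_x}\geq\Eb\left(Fe^{-\Sigma}\right)\geq\frac{(\Eb F)^{1+\eta}}{\left(\Eb(Fe^{\Sigma/\eta})\right)^\eta}.
\end{equation}
The variables $\kappa(z_j)$ can be split into a bounded number of independent families. Since $F\leq N$, Lemmas \ref{volume} and \ref{kappa} give
\[\Eb(Fe^{\Sigma/\eta})\leq\|N\|_2\|e^{\Sigma/\eta}\|_2\leq r^2\pi(r)^2\exp\left(C_{M,\eta}n+C_\eta n'\right).\]
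With \eqref{EF} and \eqref{revholder}, this proves the first claim.

For the second, note that $F$ and $\Sigma$ are determined by $B(0,b)$, where $b=\lceil10|x|\rceil$. Let $\mathsf{G}$ be the event that an open path in $\{y:y\cdot e\leq10r\}$ joins $B(0,r)$ to distance $4b$, and that an open circuit in $B(0,4b)\backslash B(0,2b)$ surrounds $0$. This event is increasing and involves no core, and $\Pb(\mathsf{G})\geq cL^{-C}$ by RSW. So we may replace $F$ by $F\one_{\mathsf{G}}$ above, at the cost of a factor $cL^{-C}$.

For $k\geq4b$, let $\mathsf{G}_k$ be the event that an open path outside $B(0,b)$ joins distance $b+1$ to distance $2k$. Then $\Pb(\mathsf{G}_k)\geq\pi(2k)/\pi(b)\geq c\pi(k)/\pi(|x|)$. On $\{F>0\}\cap\mathsf{G}\cap\mathsf{G}_k$, the event $\Arm(y,k)$ holds for every $y$ counted by $N'$. The Harris inequality for the sites outside $B(0,b)$ therefore gives
\[\#B(0,r)\,\Eb\left(E_0e^{-\lambda T_x};\Arm(0,k)\right)\geq\Pb(\mathsf{G}_k)\Eb\left(F\one_{\mathsf{G}}e^{-\Sigma}\right).\]
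Divide by $\pi(k)$ and let $k\rightarrow\infty$.
\end{proof}

The case $n=0$ gives, for all $r\geq20$ and $|x|\geq100r$,
\begin{equation}\label{lowcrude}
\Eb E_0e^{-\lambda T_x}\geq\pi(r)^2e^{-C_1|x|/r}.
\end{equation}
In the other direction, Lemma \ref{average} shows that
\begin{equation}\label{uphit}
\Eb E_0e^{-\lambda T_x}\vee\Eb^*E_0e^{-\lambda T_x}\leq C_\varepsilon\pi(r)^2\left(\Eb H_r(|x|/r-10)\right)^{1-\varepsilon}.
\end{equation}
Comparing these bounds and using Proposition \ref{upper}, we see that $m<\infty$.

\subsection{Lower bound}

It remains to find blocks of nearly optimal weight.

\begin{lem}\label{blocks}
For every $\varepsilon>0$, there exists $M$ such that the following holds for arbitrarily large $K$. For all $r\geq r_0(\varepsilon,K)$ and every unit vector $e$, there is an $(e,h,K,M)$-block $W$ with
\[|h-Kre|\leq\varepsilon Kr,\qquad\Eb W\geq e^{-(m+\varepsilon)K}.\]
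\end{lem}
\begin{proof}
It suffices to prove this for small $\varepsilon$, with $C\sqrt\varepsilon$ in place of $\varepsilon$ in the conclusion. The parameters $b,\eta,M',\delta$ below are chosen in that order and depend only on $\varepsilon$. After them, we take a large $K$ with $a(K)\geq e^{-(m+\varepsilon)K}$, and then $r$ large.

\medskip\noindent
\emph{Step 1: discarding bad trajectories.} Let $T$ be the hitting time of $\{y:y\cdot e\geq(K-21)r\}$, and let the random site $y_0$ maximise $E_ye^{-\lambda T}$ over $D(0,21r)$. Define a measure on pairs of configuration and trajectory by
\[\mu(\cdot)=\Eb E_{y_0}\left(e^{-\lambda T};\:\cdot\:\right).\]
By \eqref{atoh} and Lemma \ref{iso}, its total mass is at least $e^{-(m+2\varepsilon)K}$.

Let $k=\lceil bK\rceil$. For large $b$, Lemma \ref{crude} shows that trajectories visiting $k$ cells of scale $r$ by time $T$ have mass at most $e^{-(m+1)K}$. In this proof, call the $r$-cell with centre $z$ bad if $B(z,10r)$ is not $M'$-good. Given $\eta$, choose $M'$ so that the right-hand side of \eqref{animals} is at most $e^{-k}$. Then at least half of the mass of $\mu$ is carried by the set $\Omega$ of pairs in which, up to time $T$, the trajectory visits fewer than $k$ cells, and fewer than $\eta k$ bad ones.

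\medskip\noindent
\emph{Step 2: choosing where to cut.} We refer to $X[\sigma_i,\sigma_{i+1}]$ as step $i$. Take
\[\ell^-\in J^-=[30r,\varepsilon Kr],\qquad\ell^+\in J^+=[(1-\varepsilon)Kr,(K-30)r].\]
Let $j$ be the first step to meet $\{y\cdot e\geq\ell^+\}$, and let $i$ be the last earlier step to meet $\{y\cdot e\leq\ell^-\}$. Put $y^-=Y_{i+1}$ and $y^+=Y_j$. Between times $\sigma_{i+1}$ and $\sigma_j$, a trajectory in $\Omega$ stays in
\[U=\{y\in D(0,Ckr):\ell^-<y\cdot e<\ell^+\}.\]
Let $S^\pm$ be the cluster of $y^\pm$ in the box of radius $10r$ about the centre of its cell. These clusters contain steps $i$ and $j$ respectively. Hence they are pieces, and they reach the corresponding half-planes.

Call $\ell^+$ suitable if the cell of $y^+$ is not bad and $\max_{S^+}y\cdot e>\ell^++\delta r$. Given $\ell^+$, call $\ell^-$ suitable if the cell of $y^-$ is not bad and $\min_{S^-}y\cdot e<\ell^--\delta r$. For a fixed element of $\Omega$, an unsuitable value is of one of two kinds. Either it lies within $Cr$ of the projection of a visited bad cell, or it lies within $\delta r$ of an extreme value of $y\cdot e$ on one of at most $M'^2k$ pieces. In each of $J^\pm$, the unsuitable values therefore have Lebesgue measure at most $C(\eta+\delta M'^2)kr$. We choose $\eta$ and $\delta$ so that this is at most $\varepsilon Kr/4$.

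At least a quarter of $J^-\times J^+$ then consists of suitable pairs. By Fubini's theorem, there are deterministic $\ell^-,\ell^+$ that are suitable on a subset of $\Omega$ of mass at least $\mu(\Omega)/4$. Fix these values.

Let $s=\lfloor\delta r/20\rfloor$. Let $q^+$ be the centre of the $s$-cell containing a point of $S^+$ that maximises $y\cdot e$, and define $q^-$ from a minimiser on $S^-$. There are at most $(Ck/\delta)^4$ possibilities for $(q^-,q^+)$, and we fix one of largest mass. Note that $q^+\cdot e\geq\ell^++10s$ and $q^-\cdot e\leq\ell^--10s$.

\medskip\noindent
\emph{Step 3: a weight that is monotone at its ends.} Let $\mathcal{K}^\pm$ be the set of sites of $U$ belonging to some connected open set $S\subseteq B(q^\pm,25r)$ that meets $B(q^\pm,s)$ and has $R(S)\leq M'\rho(10r)$. Define
\[W'=\max_{y\in\mathcal{K}^-}E_y\left(e^{-\lambda T_{\mathcal{K}^+}};\:T_{\mathcal{K}^+}<T_{U^c}\right).\]
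A site at distance greater than $1$ from $U$ affects $W'$ only through $\mathcal{K}^\pm$, so $W'$ is increasing in all such sites.

On the retained trajectories, $Y$ visits $\mathcal{K}^-$, and the walk then reaches $\mathcal{K}^+$ without leaving $U$, all before time $T$. By \eqref{visits}, their mass is at most $C\Eb(W'\sum_z\Xi(z))$, where the sum is over boundedly many $z$ for which the boxes $B(z,3r)$ cover $B(q^-,25r)$. H\"older's inequality now gives, for large $K$,
\[\Eb W'\geq e^{-(m+3\varepsilon)K}.\]
On the other hand, Proposition \ref{upper} gives $\Eb W'\leq C_\varepsilon\exp(-(m-\varepsilon)|q^+-q^-|/r)$. As $m>0$, it follows that $|q^+-q^-|\leq(1+C\varepsilon)Kr$. Since also $(q^+-q^-)\cdot e\geq(1-2\varepsilon)Kr$, we conclude that
\[|q^+-q^--Kre|\leq C\sqrt\varepsilon Kr.\]

\medskip\noindent
\emph{Step 4: extending the ends.} Let $z^\pm$ be a site nearest to $q^\pm\pm50re$. Let $\mathsf{H}$ be the event that $\mathsf{O}(z,s)$ holds for all $z$ on fixed $s$-chains from $q^-$ to $z^-$ and from $q^+$ to $z^+$. This event is increasing, involves no site within distance $1$ of $U$, and has probability at least $c_\delta$. By the Harris inequality for the sites at distance greater than $1$ from $U$, the variable $W=W'\one_{\mathsf{H}}$ satisfies $\Eb W\geq c_\delta\Eb W'\geq e^{-(m+4\varepsilon)K}$.

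A set $S$ witnessing that $y\in\mathcal{K}^\pm$ joins $B(q^\pm,s)$ to $U$, and so meets the hub at $q^\pm$. Its union with the hubs of the chain is an $M$-link at $z^\pm$, where $M=C(M'+\delta^{-1})$ by \eqref{potter}. Thus $\mathcal{K}^\pm\subseteq\mathcal{L}_M(z^\pm)$ on $\mathsf{H}$. The projections onto $e$ of the boxes $B(q^\pm,25r)$ lie between $z^-\cdot e$ and $z^+\cdot e$, and that of $U$ stays at least $49r$ from both. After translating $z^-$ to the origin, $W$ is therefore a block with $h=z^+-z^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hit}]
The upper bound follows from \eqref{uphit} and Proposition \ref{upper}. For the lower bound, apply Lemma \ref{glue} to the block of Lemma \ref{blocks}, with $n$ as large as allowed. For small $\varepsilon$ and $L=|x|/r\geq K^2$, we have
\[n\leq\frac{L}{(1-\varepsilon)K},\qquad|x-nh|\leq2\varepsilon|x|+3Kr,\qquad n|h|+K^2r\leq3|x|.\]
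Hence, for all $r\geq r_0(\varepsilon,K)$,
\[-\frac1L\log\frac{\Eb E_0e^{-\lambda T_x}}{\pi(r)^2}\leq\frac{(1+\eta)(m+\varepsilon)}{1-\varepsilon}+\frac{2C_{M,\eta}}{K}+C_\eta\left(2\varepsilon+\frac{3K}{L}\right).\]
Choose $\eta$ small, then $\varepsilon$ small (which fixes $M$), then $K$ large, and finally $r$ and $L$ large. The right-hand side is then as close to $m$ as we wish.
\end{proof}

The same proof shows that Theorem \ref{thm:hit} holds with $\Eb^*$ in place of $\Eb$.

\section{Heat kernel estimates}\label{sec4}

To deduce Theorem \ref{mainres}, we compare the transition density with the distribution of hitting times, once in each direction.

\begin{lem}\label{hkup}
Let $L=|x|/r\geq100$, $t>0$ and $\varepsilon\in(0,1/2]$. Then
\[\Eb p_t(0,x)\vee\Eb^*p_t(0,x)\leq C_\varepsilon\frac{\pi(r)}{r^2}\left(1\wedge e^{\lambda t}\Eb H_r(L-10)\right)^{1-\varepsilon}.\]
\end{lem}
\begin{proof}
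Let $y\in B(0,r)$. Stop the walk from $y$ on $\mathcal{R}(0)$, and then, by symmetry of the kernel, stop the walk from $y+x$ on $\mathcal{R}(x)$. This gives
\[p_t(y,y+x)\leq\sup\left\{p_s(z,z'):s\leq t,\:z\in\mathcal{R}(0),\:z'\in\mathcal{R}(x)\right\}.\]
Fix such $s>0$, $z$ and $z'$, and write $\Xi=\Xi(0)+\Xi(x)$ and $l=s\wedge\tau(r)$. Since $\sum_wG_\lambda(w,z)=\tau(r)$, Lemma \ref{local}(c) gives $G_\lambda(z,z)\vee G_\lambda(z',z')\leq\Xi\rho(r)$.

For $k\geq1$, $\theta\geq0$ and $s'\geq s$, we have $\theta^ke^{-s'\theta}\leq C_kl^{-k-1}/(\lambda+\theta)$. So the spectral theorem and Cauchy--Schwarz yield
\[\left|\partial_{s'}^kp_{s'}(z,z')\right|\leq C_k\Xi\rho(r)l^{-k-1},\qquad s'\geq s.\]
Write $P=P_z(T_{z'}\leq s+l)$. As $p_\cdot(z',z')$ is decreasing, the strong Markov property gives
\[\int_s^{s+l}p_{s'}(z,z')\,ds'\leq P\int_0^lp_{s'}(z',z')\,ds'\leq C\Xi\rho(r)P.\]
By Taylor's theorem and the equivalence of norms on polynomials of degree less than $k$, a smooth function $f$ on an interval $I$ satisfies $\sup_I|f|\leq C_k(|I|^{-1}\int_I|f|+|I|^k\sup_I|f^{(k)}|)$. Apply this on $I=[s,s+lP^{1/(k+1)}]$, with $k\geq1/\varepsilon$, to obtain
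\[p_s(z,z')\leq C_\varepsilon\frac{\Xi}{v(r)}\frac{\tau(r)}{l}P^{1-\varepsilon}.\]

Put $Z=1\wedge e^{\lambda t}H_r(L-10)$. Markov's inequality gives $P\leq CZ$. If $s<\tau(r)$, we first stop the walk at $\sigma_1$ and use Lemma \ref{local}(a), which improves this to $P\leq C\Xi(l/\tau(r))^2Z$. In both cases,
\[p_t(y,y+x)\leq C_\varepsilon v(r)^{-1}\Xi^2Z^{1-\varepsilon}.\]
The right-hand side is determined by $B(0,2|x|)$, and H\"older's inequality gives $\|\Xi^2Z^{1-\varepsilon}\|_{1+\varepsilon}\leq C_\varepsilon(\Eb Z)^{1-\varepsilon}$. The claim follows from Lemma \ref{average}.
\end{proof}

\begin{lem}\label{hklow}
Let $|x|\geq100r$ and $k\geq C(1+\lambda t)$. Then
\[\Eb p_t(0,x)\geq\frac{1}{4k^3v(r)}\left(\Eb P_0(T_x\leq t)-C\pi(r)^2e^{-ck}\right).\]
If $kr\leq b|x|$, the same holds for $\Eb^*$, with $C_b$ in place of $C$ in the last term.
\end{lem}
\begin{proof}
Since $p_\cdot(x,x)$ is decreasing, $p_t(0,x)\geq P_0(T_x\leq t)p_t(x,x)$. Let $\mathsf{B}$ be the event that $P_x(T_{D(x,kr)^c}\leq t)>1/2$, or that $\Arm(w,r)$ holds for more than $k^3v(r)$ sites $w\in D(x,kr)$. On $\{0\leftrightarrow x\}\backslash\mathsf{B}$, Cauchy--Schwarz gives
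\[p_t(x,x)=\sum_wp_{t/2}(x,w)^2\geq\frac{1}{4k^3v(r)}.\]
By \eqref{Hcrude} and Lemma \ref{volume}, the union of the translates of $\mathsf{B}$ by $y\in B(0,r)$ has probability at most $Ce^{\lambda t-ck}+Ck^2e^{-ck}$. Now apply Lemma \ref{average} to the indicator of the local event $\mathsf{B}\cap\Arm(0,r)\cap\Arm(x,r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainres}]
We use two facts throughout. First, for $1\leq r\leq|x|$, the ratio of $\pi(r)/r^2$ to $\pi(|x|)/|x|^2$ lies between $1$ and $C(|x|/r)^3$. Second, since $\tau(s)/s^2$ is increasing,
\begin{equation}\label{compare}
\lambda t\leq\frac{r_*}{r}\cdot\frac{|x|}{r}\quad\text{if }r\geq r_*,\qquad\lambda t\geq\frac{r_*}{r}\cdot\frac{|x|}{r}\quad\text{if }r\leq r_*.
\end{equation}
Note also that $t\geq|x|$ implies $r_*\geq c$.

We start with the upper bound of (a). Let $r=\lceil br_*\rceil$, where $b$ is a large constant. If $|x|\geq100r$, the bound follows from Lemma \ref{hkup}, \eqref{Hcrude} and \eqref{compare}. Otherwise $\Phi\leq C$, and we apply Lemma \ref{hkup} with $r=\lfloor|x|/100\rfloor$, or use $p_t\leq1$ if $|x|<2000$.

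For the lower bound of (a), let $b=100\vee2C_1$, with $C_1$ as in \eqref{lowcrude}. Suppose first that $r_*<20b$, so that $t\leq C|x|$ and $\Phi\geq c|x|$. A fixed path from $0$ to $x$ with $j\leq2|x|$ edges is open with probability $2^{-j-1}$. When it is open, $p_t(0,x)\geq e^{-6t}t^j/j!\geq e^{-C|x|}$, which suffices.

Suppose next that $r_*\geq20b$ and $\Phi\geq1$, and take $r=\lfloor r_*/b\rfloor$. Since $\Pb(0\leftrightarrow x)\leq\pi(r)^2$, we obtain from \eqref{lowcrude} and \eqref{compare} that
\begin{equation}\label{hitlow}
\Eb P_0(T_x\leq t)\geq\pi(r)^2\left(e^{-C_1|x|/r}-e^{-\lambda t}\right)\geq c\pi(r)^2e^{-C\Phi}.
\end{equation}
As $\lambda t\leq C\Phi$, the result follows from Lemma \ref{hklow}, with $k$ a large multiple of $\Phi$.

Suppose finally that $\Phi<1$, that is, $t>\tau(|x|)$. If $|x|<20b$, it is enough to consider the event that the cluster of $0$ is a fixed path from $0$ to $x$. Otherwise, let $r=\lfloor|x|/b\rfloor$. Then \eqref{hitlow} at time $\tau(|x|)$ gives $\Eb P_0(T_x\leq t)\geq c\pi(r)^2$. Writing $\mathcal{C}$ for the cluster of $x$, we have $p_t(0,x)\geq P_0(T_x\leq t)/\#\mathcal{C}$. By RSW and Lemma \ref{volume}, the probability that $B(x,r)$ meets a cluster of diameter at least $2r$ with more than $kv(r)$ sites tends to $0$ as $k\rightarrow\infty$, uniformly in $r$. By Lemma \ref{average}, so does $\pi(r)^{-2}\Pb(0\leftrightarrow x,\:\#\mathcal{C}>kv(r))$. Taking $k$ to be a large constant gives $\Eb p_t(0,x)\geq c\pi(r)^2/v(r)$, and completes the proof of (a).

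We turn to (b), for which the argument is the same under $\Eb$ and $\Eb^*$. In the limit considered, both $r_*$ and $\Phi$ diverge. For fixed $\theta>0$ and $r=\lfloor\theta^{-1/d_w}r_*\rfloor$, regular variation gives
\begin{equation}\label{scales}
\lambda t=(\theta+o(1))\Phi,\qquad|x|/r=(\theta^{1/d_w}+o(1))\Phi.
\end{equation}
Observe that $\gamma=\max_{\theta>0}(m\theta^{1/d_w}-\theta)$, and let $\theta_*$ be the maximiser. The upper bound follows from Lemma \ref{hkup} and Proposition \ref{upper}, on taking $\theta=\theta_*$ and letting $\varepsilon\downarrow0$ and $m'\uparrow m$.

For the lower bound, let $\nu(A)=\pi(r_*)^{-2}\Eb P_0(T_x/t\in A)$ for $A\subseteq[0,\infty)$. Theorem \ref{thm:hit}, \eqref{scales} and monotonicity in $\theta$ give
\[\frac1\Phi\log\int e^{-\theta\Phi u}\nu(du)\rightarrow-m\theta^{1/d_w},\qquad\theta>0.\]
The limit is differentiable. By the exponential Chebyshev inequality, the probability measure proportional to $e^{-\theta\Phi u}\nu(du)$ therefore concentrates at $u_\theta=(m/d_w)\theta^{1/d_w-1}$. For $\theta>\theta_*$ we have $u_\theta<1$, and hence
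\[\liminf\frac1\Phi\log\nu([0,1])\geq\theta u_\theta-m\theta^{1/d_w}.\]
Letting $\theta\downarrow\theta_*$ yields $\Eb P_0(T_x\leq t)\geq\pi(r_*)^2e^{-(\gamma+o(1))\Phi}$. We conclude by applying Lemma \ref{hklow}, with $r=\lfloor r_*\rfloor$ and $k$ a large multiple of $\Phi$.
\end{proof}

\section{Independent environments in any dimension}\label{sec5}

\begin{proof}[Proof of Proposition \ref{general}]
Write $\ell=\ell(t)$. For large $t$ we have $1\leq\ell\leq Ct$, since the rates are bounded and not almost-surely zero.

For the upper bound, let $\lambda=(d+2)t^{-1}\log t$. The annealed Laplace transform at $\lambda$ of the exit time from $[-\ell,\ell]^d$ is at most $2t^{-d-2}$. Let $T$ be the time at which $X^*$ reaches $k(\ell+2)$. Put $z_0=0$, and let $z_{i+1}$ be the position of the walk just after its last visit to $Q_i=z_i+[-\ell-1,\ell+1]^d$ before time $T$. This defines $z_1,\dots,z_k$, with $\|z_{i+1}-z_i\|_\infty=\ell+2$.

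From $z_i$, the walk leaves $z_i+[-\ell,\ell]^d$ without visiting any earlier $Q_j$. These $k$ crossings involve disjoint sets of edges. The expected discounted number of visits of the jump chain to a given site is at most $1+2d/\lambda$. Summing over the $z_i$ as in the proof of Proposition \ref{upper}, we find that the annealed mean of $e^{-\lambda T}$ is at most
\[\left(C\ell^{d-1}(1+2d/\lambda)t^{-d-2}\right)^k\leq t^{-k}.\]
Hence $\mathbb{P}(T\leq2nt)\leq t^{2(d+2)n-k}$. Take $k=(2d+5)n$, and note that $\ell+2\leq3\ell$.

For the lower bound, let $\omega$ be the rate of the edge $\{0,e_1\}$. Let $P$ be the quenched probability that the walk from $e_1$ reaches the hyperplane $\{y_1=\ell\}$ by time $t$, without visiting $\{y_1=0\}$. Write $b$ for the mean of $\omega P$.

By symmetry, the walk from $0$ reaches $\{y_1=\ell\}$ by time $t$ with annealed probability at least $t^{-d-2}/(2d)$. When it does, some jump in direction $e_1$ before time $t$ is followed by a crossing of the kind just described. The environment seen from the walk is stationary, so the expected number of such jumps is $tb$. Thus $b\geq t^{-d-3}/(2d)$.

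Now, from any site, the walk makes its first jump within unit time and in direction $e_1$ with probability at least $e^{-2d}$ times the rate of that edge. The variable $\omega P$ involves only edges whose interiors lie strictly between the two hyperplanes. Concatenating $n$ crossings, and using independence and translation invariance, gives
\[\mathbb{P}\left(X^*_{n(t+1)}\geq n\ell\right)\geq\left(e^{-2d}b\right)^n\geq t^{-(d+4)n}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar} M.~T. Barlow, \emph{Random walks on supercritical percolation clusters}, Ann. Probab. \textbf{32} (2004), 3024--3084.

\bibitem{BCK} M.~T. Barlow, D.~A. Croydon and T.~Kumagai, \emph{Quenched and averaged tails of the heat kernel of the two-dimensional uniform spanning tree}, Probab. Theory Related Fields \textbf{181} (2021), 57--111.

\bibitem{BK} M.~T. Barlow and T.~Kumagai, \emph{Random walk on the incipient infinite cluster on trees}, Illinois J. Math. \textbf{50} (2006), 33--65.

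\bibitem{BP} M.~T. Barlow and E.~A. Perkins, \emph{Brownian motion on the Sierpi\'nski gasket}, Probab. Theory Related Fields \textbf{79} (1988), 543--623.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular variation}, Cambridge University Press, 1987.

\bibitem{BHR} A.~Bunde, S.~Havlin and H.~E. Roman, \emph{Multifractal features of random walks on random fractals}, Phys. Rev. A \textbf{42} (1990), 6274--6277.

\bibitem{CN} F.~Camia and C.~M. Newman, \emph{Two-dimensional critical percolation: the full scaling limit}, Comm. Math. Phys. \textbf{268} (2006), 1--38.

\bibitem{CIV} M.~Campanino, D.~Ioffe and Y.~Velenik, \emph{Ornstein--Zernike theory for finite range Ising models above $T_c$}, Probab. Theory Related Fields \textbf{125} (2003), 305--349.

\bibitem{Cro} D.~A. Croydon, \emph{Scaling limits of stochastic processes associated with resistance forms}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1939--1968.

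\bibitem{CSW} D.~A. Croydon, D.~Shiraishi and S.~Watanabe, \emph{Annealed transition density of simple random walk on a high-dimensional loop-erased random walk}, arXiv:2312.09522.

\bibitem{DMMY} I.~\DJ ankovi\'c, M.~Markering, J.~Miller and Y.~Yuan, \emph{The scaling limit of random walk and the intrinsic metric on planar critical percolation}, arXiv:2604.14122.

\bibitem{dG} P.-G. de~Gennes, \emph{La percolation: un concept unificateur}, La Recherche \textbf{7} (1976), 919--927.

\bibitem{Flu} M.~Flury, \emph{Large deviations and phase transition for random walks in random nonnegative potentials}, Stochastic Process. Appl. \textbf{117} (2007), 596--612.

\bibitem{GPS} C.~Garban, G.~Pete and O.~Schramm, \emph{Pivotal, cluster, and interface measures for critical planar percolation}, J. Amer. Math. Soc. \textbf{26} (2013), 939--1024.

\bibitem{HA} A.~B. Harris and A.~Aharony, \emph{Anomalous diffusion, superlocalization and hopping conductivity on fractal media}, Europhys. Lett. \textbf{4} (1987), 1355--1360.

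\bibitem{HB} S.~Havlin and D.~Ben-Avraham, \emph{Diffusion in disordered media}, Adv. Phys. \textbf{36} (1987), 695--798.

\bibitem{KesIIC} H.~Kesten, \emph{The incipient infinite cluster in two-dimensional percolation}, Probab. Theory Related Fields \textbf{73} (1986), 369--394.

\bibitem{KesSub} H.~Kesten, \emph{Subdiffusive behavior of random walk on a random cluster}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{22} (1986), 425--487.

\bibitem{Kig} J.~Kigami, \emph{Resistance forms, quasisymmetric maps and heat kernel estimates}, Mem. Amer. Math. Soc. \textbf{216} (2012), no.~1015.

\bibitem{Kum} T.~Kumagai, \emph{Short time asymptotic behaviour and large deviation of Brownian motion on some affine nested fractals}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 223--240.

\bibitem{LSW} G.~F. Lawler, O.~Schramm and W.~Werner, \emph{One-arm exponent for critical 2D percolation}, Electron. J. Probab. \textbf{7} (2002), no.~2.

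\bibitem{MY} J.~Miller and Y.~Yuan, \emph{Existence and uniqueness of the canonical Brownian motion in non-simple conformal loop ensemble gaskets}, arXiv:2512.04807.

\bibitem{Mos} J.~Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. \textbf{14} (1961), 577--591.

\bibitem{Ngu} B.~G. Nguyen, \emph{Typical cluster size for two-dimensional percolation processes}, J. Statist. Phys. \textbf{50} (1988), 715--726.

\bibitem{Nol} P.~Nolin, \emph{Near-critical percolation in two dimensions}, Electron. J. Probab. \textbf{13} (2008), 1562--1623.

\bibitem{Szn} A.-S. Sznitman, \emph{Brownian motion, obstacles and random media}, Springer, 1998.

\end{thebibliography}

\end{document}
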